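\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\DD}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\tv}{\tilde v}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Insider trading with jumps]{Insider trading with jumps: existence and weak convergence of equilibria}
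\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kyle model, Glosten--Milgrom model, L\'evy noise, insider trading, equilibrium, bridge, weak convergence}

\begin{abstract}
We prove that the continuous-time insider trading model has an equilibrium when the noise demand is any integrable compound Poisson process, with or without a Brownian component, the asset takes finitely many values, and the insider may submit orders of any size. The insider uses a mixed strategy under which every jump of the total demand is the market maker's estimate of the noise order behind it. The pricing rule depends on the path of the demand. We determine all equilibrium payoffs, and show that in every equilibrium the insider earns exactly what she could earn by committing to a strategy. Finally, whenever the noise converges to a Brownian motion, the profits and prices of every sequence of equilibria converge to those of the Kyle--Back equilibrium.
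\end{abstract}
\maketitle

\section{Introduction}

This paper establishes the existence of equilibrium in the continuous-time model of insider trading when the demand of the noise traders has jumps and the insider is free to choose the size of her orders. It is motivated by the work of \c{C}etin and Xing \cite{CX}, who solved a Glosten--Milgrom market with two asset values and one order size, and left the treatment of other order sizes open.

In these models an insider knows the value $\tv$ that an asset will have at time $1$. Her demand $X$ is added to the demand $Z$ of noise traders, and a market maker who sees only $Y=X+Z$ prices the asset at its conditional expectation. When $Z$ is a Brownian motion, the equilibrium was found by Kyle \cite{Kyle} and Back \cite{Back}. When $Z$ jumps, much less is known. Back and Baruch \cite{BB} introduced a strategic insider into the model of Glosten and Milgrom \cite{GM}, with Poisson noise, orders of one size and a Bernoulli $\tv$, and computed an equilibrium numerically. In \cite{BB2} they compare trading mechanisms with several order sizes. An equilibrium for one size and Bernoulli $\tv$ is constructed in \cite{CX}, provided that $\PP(\tv=1)$ is a tail probability of $Z_1$. With three or more values, Li and Xing \cite{LX} showed that the same pricing mechanism admits no optimal strategy of the expected feedback form, and they obtained approximate equilibria instead. For L\'evy noise, Corcuera, Di Nunno, Farkas and {\O}ksendal \cite{CDFO} found that jumps rule out equilibrium within the class of pricing rules and strategies that they consider.

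We let $Z$ be the sum of a Brownian motion, which may be absent, and an arbitrary integrable compound Poisson process. The value $\tv$ has any finitely supported law. As in \cite{CX}, the insider sees the noise orders and may trade at the same time as them. We prove the following in Theorems \ref{t:exist} and \ref{t:conv}.
\begin{enumerate}
\item[(i)] An equilibrium exists.
\item[(ii)] The insider's expected profit is the same in all equilibria. It is the largest profit that she could obtain by announcing her strategy, and the smallest to which any pricing rule can hold her. It is a concave function of the law of $\tv$, and its supergradients are exactly the vectors of equilibrium profits conditional on $\tv$.
\item[(iii)] If the noise converges to a Brownian motion and the law of $\tv$ converges, then the profits and price processes of all equilibria converge to those of Kyle and Back.
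\end{enumerate}

The usual construction of an equilibrium makes $Y$ a copy of $Z$ in its own filtration. We replace this requirement by another one: given what the market maker sees, the expected order of the insider is zero at every instant. We call such a strategy \emph{unbiased}. The two requirements agree for Brownian noise, but they are incompatible once the insider submits block orders. An unbiased strategy earns the same profit against every pricing rule. We construct one by attaching a fictitious noise process to each possible value of the asset, and letting $Y$ move by the average of their increments under the market maker's beliefs.

The main difficulty is to find a pricing rule that is rational for the best unbiased strategy and also deters every deviation. The laws of $Y$ under different deviations may be mutually singular, so there is no reference measure on which to base a compactness argument. Our market maker keeps an account for each value of $\tv$, which bounds what an insider of that type can still earn. A separation argument tells him how to run these accounts until the next jump of $Y$, and a second one supplies a price for every possible size of that jump. We then show that the optimality of the insider's strategy forces these prices to be rational.

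Several ideas come from earlier work. In the one-period model where the insider sees the noise, Rochet and Vila \cite{RV} characterised the equilibrium price as the one that minimises her profit. Kramkov and Xu \cite{KX} recast that model as a transport problem with a backward martingale constraint, and unbiasedness is a dynamic form of their constraint. The use of a vector of payoffs as the state of the uninformed player comes from repeated games \cite{AM,DM96}. The identification of the limit in (iii) through a maximal covariance follows the approach of De Meyer \cite{DM10} to zero-sum trading games; see \cite{BCEL} for the link between the Kyle model and optimal transport. To our knowledge, (i)--(iii) were not known for any continuous-time market with jumps in the noise and unrestricted order sizes. Our existence theorem does not cover noise of infinite activity or assets with infinitely many values, and we do not claim that equilibrium strategies are unique.

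Section \ref{s:model} sets up the model, and Section \ref{s:char} introduces the variational problem that determines the profit. The insider's strategy is constructed in Section \ref{s:bridge} and the pricing rule in Section \ref{s:rule}. Section \ref{s:main} contains the two main theorems.

\section{The model}\label{s:model}

Trading takes place during $[0,1]$ and the interest rate is zero. The value of the risky asset is $\tv=v_\iota$, where $0\le v_1<\dots<v_d\le1$ and the \emph{type} $\iota$ equals $i$ with probability $\mu_i>0$. There are three kinds of agents.

\begin{itemize}
\item \emph{Noise traders} have cumulative demand
\begin{equation}\label{e:Z}
Z_t=\sigma B_t+\sum_{s\le t}\Delta Z_s .
\end{equation}
This is a L\'evy process in which $B$ is a Brownian motion, $\sigma\ge0$, and the L\'evy measure $\nu$ is finite with $c:=\int|z|\,\nu(dz)<\infty$. We put $b:=\int z\,\nu(dz)$.
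\item \emph{The insider} is risk neutral, knows $\tv$ from the start and observes $Z$. Her cumulative demand is $X$.
\item \emph{The market maker} observes only $Y=X+Z$. His filtration $\F^Y$ is the usual augmentation of the one generated by $Y$.
\end{itemize}
The noise of \cite{Kyle,Back} corresponds to $\nu=0$. That of \cite{BB,CX,LX} corresponds to $\sigma=0$ and a symmetric $\nu$ with two atoms.

All filtrations satisfy the usual conditions, and we use the general theory of processes as in \cite{JS}. A random function $h(t,y)$ is called predictable if it is measurable for the product of the predictable and Borel $\sigma$-fields. Let $\DD$ be the space of c\`adl\`ag paths on $[0,1]$. A function of $(t,\omega)\in[0,1]\times\DD$ is \emph{non-anticipative} if it depends on $\omega$ only through its restriction to $[0,t]$.

\begin{defn}
A \emph{pricing rule} is a non-anticipative Borel function $Q:[0,1]\times\DD\to[0,1]$.
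\end{defn}

To allow mixed strategies, we let the insider choose the probability space.

\begin{defn}\label{d:adm}
An \emph{admissible strategy} consists of a filtered probability space on which $\iota$ is $\F_0$-measurable and $Z$ is an $\F$-L\'evy process, together with an adapted process
\[
X_t=\sigma\int_0^t\theta_s\,ds+\sum_{0<s\le t}\Delta X_s
\]
such that
\begin{enumerate}
\item[i)] the total variation of $X$ is integrable;
\item[ii)] $\theta$ is progressively measurable and $\int_0^1\theta_s^2\,ds<\infty$ a.s.;
\item[iii)] a.s.\ the jump times of $X$ have finitely many accumulation points, none of which is approached from the right.
\end{enumerate}
\end{defn}

Thus the insider may hide a flow of small orders in the Brownian noise, if there is any, and may submit blocks of any size at any time. In particular she may enlarge, reduce, cancel or reverse a noise order. Condition iii) holds for all point processes. The extra freedom is included because our construction may accumulate orders as the market maker rules out one of the values. We write $Y^c=Y-\sum\Delta Y$.

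An order placed at time $t$ is executed at the price $Q(t,Y)$, which takes that order into account. The expected profits are therefore
\[
\Pi_i(X,Q)=\E\Big[\int_0^1(\tv-Q(t,Y))\,dX_t\,\Big|\,\iota=i\Big],\qquad \Pi(X,Q)=\sum_i\mu_i\Pi_i(X,Q).
\]
Here and below $\int_s^t$ means $\int_{(s,t]}$.

\begin{defn}
An \emph{equilibrium} is a pricing rule $Q$ and an admissible strategy $X$ such that
\begin{enumerate}
\item[i)] $Q$ is \emph{rational}: $Q(\cdot,Y)$ is indistinguishable from the c\`adl\`ag version of $\E[\tv\,|\,\F^Y_\cdot]$;
\item[ii)] for each $i$, $X$ maximises $\Pi_i(\cdot,Q)$ over all admissible strategies.
\end{enumerate}
\end{defn}

\section{Characterisation of the insider's profit}\label{s:char}

Let $\cS$ be the simplex of probability vectors in $\R^d$, and let $m(\lambda)=\sum_i\lambda_iv_i$. When a public filtration $\G$ has been specified, $\pi$ denotes the c\`adl\`ag posterior $\pi^i_t=\PP(\iota=i\,|\,\G_t)$, and $P=m(\pi)$.

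A rational market maker breaks even, so the insider gains what the noise traders lose. They lose because the price moves in the direction of their orders. This suggests that we maximise their loss over all ways of releasing information.

\begin{defn}\label{d:plan}
A \emph{plan} with horizon $T\le1$ and prior $\lambda\in\cS$ is a probability space carrying a type $\iota$ of law $\lambda$, a filtration $(\G_t)_{t\le T}$ and the following objects:
\begin{enumerate}
\item[i)] a $\G$-Brownian motion $\beta$, which is omitted if $\sigma=0$;
\item[ii)] $\G$-stopping times $S_k\in(0,T]\cup\{\infty\}$, $k\ge1$, with disjoint graphs, and $\sigma$-fields $\cH_k$ with $\G_{S_k-}\subset\cH_k\subset\G_{S_k}$;
\item[iii)] real random variables $z_k$, vanishing on $[S_k=\infty]$, such that
\begin{equation}\label{e:cap}
\E\Big[\I_{[\iota=i]}\sum_kh(S_k,z_k)\Big]\le\E\Big[\I_{[\iota=i]}\int_0^T\!\!\int h(t,z)\,\nu(dz)\,dt\Big]
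\end{equation}
for all $i$ and all $\G$-predictable $h\ge0$ with $h(\cdot,0)=0$.
\end{enumerate}
The \emph{value} of the plan is
\begin{equation}\label{e:val}
\sigma\E[\tv\beta_T]+\sum_k\E\big[z_k\big(\E[\tv\,|\,\cH_k]-P_{S_k-}\big)\big],
\end{equation}
and $V_T(\lambda)$ is the supremum of the values of all such plans.
\end{defn}

One should think of $z_k$ as the noise order, possibly zero, that is executed when the news $\cH_k$ is released. It need not be known to the public. Inequality \eqref{e:cap} says that no type uses more noise orders than the market supplies. We do not require $\G_0$ to be trivial.

\begin{lem}\label{l:V}
The function $V_T$ is concave and lower semicontinuous on $\cS$, and continuous on the relative interior of each face. Moreover $0\le V_T\le\sigma\sqrt T+cT$, and for $0\le T'<T$,
\begin{equation}\label{e:lip}
0\le V_T-V_{T'}\le(T-T')\big(\sigma T^{-1/2}+c\big).
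\end{equation}
\end{lem}

\begin{proof}
A plan that releases nothing has value $0$. The upper bound follows from \eqref{e:cap} with $h=|z|$. Two plans can be mixed, with the choice between them revealed at time $0$, so $V_T$ is concave. A finite concave function on a simplex has the stated continuity properties \cite[Theorems 10.1 and 10.2]{Rock}.

A plan can be prolonged by releasing nothing, so $V_{T'}\le V_T$. Conversely, take a plan with horizon $T$ and let $r=T'/T$, which we may assume positive. Changing the sign of $\beta$ if necessary, assume $\E[\tv\beta_T]\ge0$. Compress time by the factor $r$, multiply $\beta$ by $\sqrt r$, and replace each $z_k$ by $0$ with probability $1-r$, independently. This gives a plan with horizon $T'$ in which the two terms of \eqref{e:val} are multiplied by $\sqrt r$ and $r$. Hence $V_{T'}\ge rV_T$, and \eqref{e:lip} follows.
\end{proof}

\begin{prop}\label{p:upper}
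Let $X$ be admissible and $\G=\F^Y$. Then $\E\int_0^1(\tv-P_t)\,dX_t$ is the value of a plan with horizon $1$, prior $\mu$ and filtration $\F^Y$. For every $s\in[0,1]$,
\begin{equation}\label{e:upper}
\E\int_s^1(\tv-P_t)\,dX_t\le\E[V_{1-s}(\pi_s)].
\end{equation}
\end{prop}

\begin{proof}
If $\sigma>0$, let $\hat\theta$ be the optional projection of $\theta$ on $\F^Y$. The innovation $\beta=B+\int(\theta-\hat\theta)\,dt$ is an $\F^Y$-Brownian motion, and
\[
\E\int_s^1(\tv-P_t)\theta_t\,dt=\E\int_s^1\tv(\theta_t-\hat\theta_t)\,dt=\E[\tv(\beta_1-\beta_s)].
\]
In the following sums $t$ runs over $(s,1]$. Optional projection gives $\E\sum(\tv-P_t)\Delta Y_t=0$. Compensation in $\F$ gives $\E\sum(\tv-P_{t-})\Delta Z_t=b\,\E\int_s^1(\tv-P_t)\,dt=0$. Therefore
\[
\E\int_s^1(\tv-P_t)\,dX_t=\sigma\E[\tv(\beta_1-\beta_s)]+\E\sum\Delta P_t\,\Delta Z_t .
\]
Let $(S_k)$ exhaust the jumps of $P$ after $s$, and take $\cH_k=\F^Y_{S_k}$ and $z_k=\Delta Z_{S_k}$. Then \eqref{e:cap} holds because $Z$ is an $\F$-L\'evy process. After a shift of time, the right-hand side is thus the value of a plan with horizon $1-s$.

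Conditioning this plan on $A\in\F^Y_s$ gives a plan with prior $\E[\pi_s|A]$. So its value is at most $\sum_A\PP(A)V_{1-s}(\E[\pi_s|A])$ for any finite partition in $\F^Y_s$. Partition the relative interior of each face of $\cS$ into small convex cells, and use the events that $\pi_s$ lies in a cell. As the cells shrink, Lemma \ref{l:V} and bounded convergence give \eqref{e:upper}.
\end{proof}

We now turn to the strategies that will attain this bound.

\begin{defn}
Let $X$ be admissible and $\F^Y\subset\G\subset\F$. We call $X$ \emph{$\G$-unbiased} if
\begin{equation}\label{e:unb}
\E\int_0^1h(t,\Delta Y_t)\,dX_t=0\quad\text{for every bounded $\G$-predictable }h .
\end{equation}
When $\G=\F^Y$ we simply say that $X$ is \emph{unbiased}.
\end{defn}

Every $\G$-unbiased strategy is unbiased.

\begin{lem}\label{l:unb}
Let $X$ be $\G$-unbiased.
\begin{enumerate}
\item[i)] $\E\int_0^1Q(t,Y)\,dX_t=0$ for every bounded non-anticipative Borel $Q$. In particular $\Pi(X,Q)=\E[\tv X_1]$ for every pricing rule. Moreover, $Y_t-bt$ is a $\G$-martingale.
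\item[ii)] Let $\phi(t,y)\ge0$ be $\G$-predictable, convex and uniformly Lipschitz in $y$, with $\phi(t,0)=0$. Then $\E\sum_t\phi(t,\Delta Y_t)\le\E\int_0^1\!\int\phi(t,z)\,\nu(dz)\,dt$.
\item[iii)] For $s<t$ and convex Lipschitz $g$, we have $\E[g(Y_t-Y_s)\,|\,\G_s]\le\E[g(Z_{t-s})]$.
\end{enumerate}
\end{lem}

\begin{proof}
i) In \eqref{e:unb}, let $h(t,y)$ be the value of $Q$ at time $t$ on the path that follows $Y$ before $t$ and then jumps by $y$. For the martingale property, take $h$ independent of $y$.

ii) Let $h(t,y)$ be the right derivative of $\phi(t,\cdot)$ at $y\neq0$, and let $h(t,0)=0$. This is a subgradient at every $y$, so $\phi(t,\Delta Y_t)\le\phi(t,\Delta Z_t)+h(t,\Delta Y_t)\Delta X_t$. Sum over $t$ and use \eqref{e:unb}.

iii) By mollification, assume that all derivatives of $g$ are bounded. Put $k(r,y)=\E[g(y+Z_{t-r})]$ and $U_r=Y_r-Y_s$, and let
\[
\phi(r,z)=k(r,U_{r-}+z)-k(r,U_{r-})-zk_y(r,U_{r-}).
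\]
It\^o's formula and the backward equation for $k$ give
\[
g(U_t)-k(s,0)=\int_s^tk_y(r,U_{r-})\,d(Y_r-br)+\sum_{s<r\le t}\phi(r,\Delta Y_r)-\int_s^t\!\!\int\phi(r,z)\,\nu(dz)\,dr .
\]
Multiply by the indicator of a set in $\G_s$ and apply \eqref{e:unb} and ii).
\end{proof}

\begin{rem}
If $\nu=0<\sigma$, then $X$ is unbiased exactly when $Y/\sigma$ is an $\F^Y$-Brownian motion. In general, if $\phi$ is strictly convex, the inequality in ii) is strict unless $\Delta X\equiv0$. So an unbiased strategy that uses blocks never gives $Y$ the law of $Z$.
\end{rem}

\section{Construction of an optimal bridge}\label{s:bridge}

We first turn a plan into a trading strategy. Fix a plan with horizon $1$ and prior $\mu$, and write $\PP^i=\PP(\,\cdot\,|\,\iota=i)$. Put
\[
\tilde\pi^i_t=\PP(\iota=i\,|\,\cH_k)\ \text{ if }t=S_k,\qquad \tilde\pi^i_t=\pi^i_{t-}\ \text{ at all other times}.
\]
For each $i$ we shall build a public process that has the law of the noise under $\PP^i$.

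Extend the space by uniform random variables $U_k$ and by Poisson measures $M^1,\dots,M^d$ on $[0,1]\times\R\times[0,1]$ with intensity $dt\,\nu(dz)\,du$. They are independent of each other and of the plan. Let $\G'$ be generated by $\G$, the $M^i$ and the processes $U_k\I_{[S_k\le t]}$, and let $\F_t=\G'_t\vee\sigma(\iota)$. By independence, $\pi$ is also the posterior in $\G'$, and $\beta$ is a $\G'$-Brownian motion.

Let $\kappa^i_k$ be a regular conditional law of $z_k$ given $\cH_k$ under $\PP^i$. We take it to be $\delta_0$ when $S_k=\infty$ or $\tilde\pi^i_{S_k}=0$. Let $z^i_k$ be its quantile at level $U_k$. By \eqref{e:cap} and the Radon--Nikodym theorem, there is a $\G$-predictable $r^i$ with values in $[0,1]$ such that
\[
\E^i\sum_kh(S_k,z_k)=\E^i\int_0^1\!\!\int h(t,z)r^i(t,z)\,\nu(dz)\,dt
\]
for $h$ as in \eqref{e:cap}. Let $N^i$ be the counting measure with two kinds of atoms:
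\begin{itemize}
\item the points $(S_k,z^i_k)$ with $z^i_k\ne0$;
\item the points $(t,z)$ such that $M^i$ has an atom $(t,z,u)$ with $u>r^i(t,z)$ and $\pi^i_{t-}>0$.
\end{itemize}
Almost surely the times of the atoms of $M^1,\dots,M^d$ are distinct and avoid the $S_k$.

If $\sigma>0$, write $d\langle\pi^i,\beta\rangle_t=a^i_t\,dt$. Then $\E\int(a^i)^2dt<\infty$, $\sum_ia^i=0$, and $a^i=0$ where $\pi^i_-=0$. Put $\theta^i=a^i/\pi^i_-$, with $0/0=0$. Finally define
\begin{equation}\label{e:bridge}
\begin{aligned}
Z_t&=\sigma\Big(\beta_t-\int_0^t\theta^\iota_s\,ds\Big)+\int_0^t\!\!\int z\,N^\iota(ds,dz),\\
Y_t&=\sigma\beta_t+\sum_i\int_0^t\!\!\int\tilde\pi^i_s\,z\,N^i(ds,dz),
\end{aligned}
\end{equation}
and $X=Y-Z$. We call $Y$ the \emph{bridge} of the plan.

\begin{prop}\label{p:bridge}
The strategy $X$ is admissible and $\G'$-unbiased, and $\E[\tv X_1]$ is the value of the plan.
\end{prop}

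\begin{proof}
We begin with the law of $Z$. Let $s<t$, and let $A$ be an event determined by $\G_s$, the $M^j$ up to time $s$ and the variables $U_l\I_{[S_l\le s]}$. Its conditional probability $g$ given the original plan is $\G_s$-measurable. On $[S_k>s]$ the event $A$ does not involve $U_k$, and $g\I_{[s<S_k\le t]}$ is $\cH_k$-measurable. Hence, for bounded $\psi\ge0$ with $\psi(0)=0$,
\[
\E^i\big[\I_A\I_{[s<S_k\le t]}\psi(z^i_k)\big]=\E^i\big[g\I_{[s<S_k\le t]}\kappa^i_k(\psi)\big]=\E^i\big[g\I_{[s<S_k\le t]}\psi(z_k)\big].
\]
Summing over $k$ shows that the atoms of the first kind have $(\PP^i,\G')$-compensator $r^i\,dt\,\nu(dz)$. Since $\inf_t\pi^i_t>0$ $\PP^i$-a.s., those of the second kind have compensator $(1-r^i)\,dt\,\nu(dz)$. So $N^i$ has compensator $dt\,\nu(dz)$. The density process of $\PP^i$ is $\pi^i/\mu_i$, so by Girsanov's theorem $\beta-\int\theta^idt$ is a $(\PP^i,\G')$-Brownian motion. Thus under each $\PP^i$ the process $Z$ has the deterministic characteristics of \eqref{e:Z}. It is therefore an $\F$-L\'evy process with the required law.

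Next we claim that
\begin{equation}\label{e:proj}
\E\iint\I_{[\iota=j]}\,H\,dN^i=\E\iint\tilde\pi^j_t\,H\,dN^i\quad\text{for all }i,j,
\end{equation}
whenever $H=h(t,z,\Delta Y_t,\tilde\pi_t)$ with $h\ge0$ $\G'$-predictable. At an atom of the first kind, $H$ is measurable with respect to $\cH_k$ and the added randomness. Given these, $[\iota=j]$ has probability $\tilde\pi^j_{S_k}$. At an atom of the second kind, $\tilde\pi_t=\pi_{t-}$ and $\Delta Y_t=\pi^i_{t-}z$. There we compensate $M^i$ in $\F$ and use that $\pi^j_-$ is the $\G'$-predictable projection of $\I_{[\iota=j]}$. This proves \eqref{e:proj}.

Taking $j=i$ and $H=|z|$ shows that the sum in \eqref{e:bridge} converges absolutely, with $\E\sum|\Delta Y_t|\le c$. Also $\E\int|\theta^\iota|\,dt=\sum_i\E\int|a^i|\,dt<\infty$, and $\int(\theta^\iota)^2dt<\infty$ because $\inf_t\pi^\iota_t>0$. Let $\zeta_i$ be the time at which $\pi^i$ is absorbed at $0$. The measure $N^i$ has no atoms after $\zeta_i$, since $\tilde\pi^i$ vanishes there. It has finitely many atoms up to time $t$ $\PP^i$-a.s., and hence $\PP$-a.s.\ on $[\pi^i_t>0]$. So the jumps of $X$ can accumulate only at the $\zeta_i$, and only from the left. Thus $X$ is admissible.

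We have
\[
dX_t=\sigma\theta^\iota_t\,dt+\sum_i\int(\tilde\pi^i_t-\I_{[\iota=i]})\,z\,N^i(dt,dz).
\]
The $\G'$-predictable projection of $\theta^\iota$ is $\sum_ia^i=0$. Together with \eqref{e:proj}, this gives \eqref{e:unb}.

Finally, the continuous part of $X$ contributes $\sigma\E[\tv\beta_1]$ to $\E[\tv X_1]$. Two applications of \eqref{e:proj} give
\[
\E\sum\tv\,\Delta Y_t=\E\sum m(\tilde\pi_t)\Delta Y_t=\E\sum m(\tilde\pi_t)\Delta Z_t,
\]
while $\E\sum\tv\,\Delta Z_t=\E\sum P_{t-}\Delta Z_t$. So the jumps contribute $\sum_k\E[z^\iota_k(\E[\tv|\cH_k]-P_{S_k-})]$. Given $\cH_k$ and $\iota$, the variables $z_k^\iota$ and $z_k$ have the same law, and we obtain \eqref{e:val}.
\end{proof}

Unbiasedness may be lost in a weak limit, because two orders placed in quick succession can merge. The next proof shows that such a limit still defines a plan, from which we can build a new bridge.

\begin{prop}\label{p:attain}
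There is an unbiased admissible strategy with $\E[\tv X_1]=V_1(\mu)$.
\end{prop}

\begin{proof}
By Proposition \ref{p:bridge} it suffices to find a plan with value $V_1(\mu)$. Take bridges $Y^n=\sigma\beta^n+A^n$ of plans whose values tend to $V_1(\mu)$, so that
\begin{equation}\label{e:maxseq}
\E[\tv(\sigma\beta^n_1+A^n_1-b)]\to V_1(\mu).
\end{equation}
By Lemma \ref{l:unb}, $A^n_t-bt$ is a martingale in the public filtration, and the variation $\sum|\Delta A^n|$ has a compensator with density at most $c$. Aldous' criterion \cite[Theorem VI.4.5]{JS} shows that $(A^n)$ is tight in $\DD$. The variations are also uniformly integrable. Indeed, $\sum(|\Delta A^n|-L)^+$ has mean at most $\int(|z|-L)^+\nu(dz)$, and $\sum(|\Delta A^n|\wedge L)$ has second moment at most $Lc+2c^2$.

Let $R^n$ be the counting measure with an atom $(t,\Delta Z^n_t,\Delta A^n_t)$ at each jump of $Z^n$. Its $(t,z)$-marginal is a Poisson measure whose law does not depend on $n$, so $(R^n)$ is tight. After passing to a subsequence and a Skorokhod representation, $(\iota^n,\beta^n,A^n,R^n)$ converges a.s.\ to some $(\iota,\beta,A,R)$. Let $\G$ be generated by $(\beta,A)$. The process $A$ has integrable variation and no fixed discontinuities. By uniform integrability, $\beta$ is a $\G$-Brownian motion and $A_t-bt$ is a $\G$-martingale. The atoms of $R$ have distinct times. By Skorokhod convergence, an atom $(t,z,y)$ with $y\ne0$ satisfies $y=\Delta A_t$.

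For bounded $\G$-predictable $h$ we have
\begin{align}
\E\Big[\I_{[\iota=i]}\int h(t,z)\,dR\Big]&=\E\Big[\I_{[\iota=i]}\int_0^1\!\!\int h(t,z)\,\nu(dz)\,dt\Big],\label{e:lim1}\\
\E\int\I_{[y\ne0]}h(t,y)\,z\,dR&=\E\sum_th(t,\Delta A_t)\Delta A_t .\label{e:lim2}
\end{align}
To see this, first take $h(t,x)=g\,\I_{(s,s']}(t)\psi(x)$. Here $g$ is a bounded continuous function of $(\beta,A)$ at finitely many times up to $s$, and $\psi$ is continuous with compact support in $\R\setminus\{0\}$. For each $n$, \eqref{e:lim1} holds by the L\'evy property and \eqref{e:lim2} by unbiasedness. Both pass to the limit by uniform integrability. Each side defines a finite signed measure, so a monotone class argument gives the general case.

For each dyadic band $(2^l,2^{l+1}]$, list the successive times at which $|\Delta A|$ falls in that band. Let $(S_k)$ enumerate all these times, and put $\cH_k=\G_{S_k-}\vee\sigma(\Delta A_{S_k})$. Let $z_k=z$ if $R$ has an atom $(S_k,z,\Delta A_{S_k})$, and $z_k=0$ otherwise. By \eqref{e:lim1} this is a plan. For bounded $\cH_k$-measurable $\xi$, the process $\xi\I_{[t=S_k]}$ has the form $h(t,\Delta A_t)$ with $h$ predictable. So \eqref{e:lim2} gives $\E[z_k|\cH_k]=\Delta A_{S_k}$. The second term of \eqref{e:val} is therefore
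\[
\E\sum_t(\tv-P_{t-})\Delta A_t=\E\int_0^1(\tv-P_{t-})\,d(A_t-bt)=\E[\tv(A_1-b)].
\]
The first equality holds because the continuous part of the finite variation process $A_t-bt$ is predictable, and the second because $A_t-bt$ is a martingale. By \eqref{e:maxseq} the value of the plan is $V_1(\mu)$.
\end{proof}

\section{Construction of the pricing rule}\label{s:rule}

Define the closed convex sets
\[
K_T=\{J\in\R^d:\ \ip\lambda J\ge V_T(\lambda)\text{ for all }\lambda\in\cS\}\subset[0,\infty)^d .
\]
We shall show that for any $J_0\in K_1$ the market maker can hold each type $i$ to a profit of at most $J^i_0$. He does so by keeping a vector of accounts $J_t$ inside $K_{1-t}$. Since he cannot see the noise orders, he fixes an allowance $f^i(z)-v_iz$ for what type $i$ may gain from a noise order of size $z$. He then debits account $i$ at the mean rate of this allowance.

Let $\cA$ be the set of $(q,f)=(q,f^1,\dots,f^d)$, where $q\in[0,1]$ and each $f^i:\R\to\R$ is convex with slopes in $[0,1]$, $f^i(0)=0$ and $f^i(z)\ge qz$. The number $q$ will be the price when $Y$ does not jump. We write
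\[
\gamma^i(p)=\sup_z\,(pz-f^i(z))\in[0,\infty]
\]
and use the convention $0\cdot\infty=0$. Let $C_T$ be the set of $(J,f)$ such that
\begin{equation}\label{e:C}
\ip{\lambda}{J-\gamma(m(\lambda))}\ge V_T(\lambda)\quad\text{for all }\lambda\in\cS .
\end{equation}
This condition implies $J\in K_T$, and it is preserved when $J$ increases.

We shall use the following form of the minimax theorem twice. It follows from compactness and the separation theorem in finite dimensions.
\begin{quote}
(M) Let $\Phi$ be a family of continuous affine functions on a compact convex set. If every convex combination of members of $\Phi$ is nonnegative at some point, then there is a point at which all members of $\Phi$ are nonnegative.
\end{quote}

The first lemma prices a jump of size $y$. If that jump is executed at price $p$, the accounts will be changed to $J(y,p)$, where
\[
J^i(y,p)=J^i-y(v_i-p)-\gamma^i(p).
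\]

\begin{lem}\label{l:jump}
Let $(J,f)\in C_T$ and $I(y)=\{p\in[0,1]:J(y,p)\in K_T\}$.
\begin{enumerate}
\item[i)] For every $y\in\R$, $I(y)$ is a nonempty compact interval. The relation $p\in I(y)$ is closed in $(T,J,f,y,p)$, with pointwise convergence for $f$.
\item[ii)] If $\lambda\in\cS$ satisfies $\ip\lambda{J(y,p)}\le V_T(\lambda)$ for all $p\in[0,1]$, then $m(\lambda)\in I(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
i) We have $p\in I(y)$ if and only if
\[
\sum_i\lambda_i\big(J^i-y(v_i-p)-pz_i+f^i(z_i)\big)-V_T(\lambda)\ge0\quad\text{for all }\lambda\in\cS,\ z\in\R^d .
\]
These functions are affine in $p$ and continuous in $(T,J,f,y,p)$. Take a convex combination of them, and let $\bar\lambda$ be the same combination of the $\lambda$'s. By concavity of $V_T$, the combination is at least $\ip{\bar\lambda}{J(y,p)}-V_T(\bar\lambda)$. At $p=m(\bar\lambda)$ the term in $y$ vanishes, and what remains is nonnegative by \eqref{e:C}. Now apply (M).

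ii) For $y'\ne y$ and $p'\in I(y')$,
\[
V_T(\lambda)\le\ip\lambda{J(y',p')}=\ip\lambda{J(y,p')}+(y'-y)(p'-m(\lambda)).
\]
Hence $(y'-y)(p'-m(\lambda))\ge0$. Letting $y'$ tend to $y$ from either side shows that the interval $I(y)$ contains a point $\ge m(\lambda)$ and a point $\le m(\lambda)$.
\end{proof}

Next we maintain \eqref{e:C} between jumps. Let $\WW$ be the law of $\sigma B$ on $C[0,1]$, with coordinate process $w$. The set $\cA$ is convex and compact in the Hilbert space $\R\times L^2(e^{-|z|}dz)^d$, and convergence in $\cA$ is pointwise convergence. A \emph{policy} is a predictable $\cA$-valued process $a=(q_u,f_u)_{u\le1}$ on $(C[0,1],\WW)$, defined up to $du\otimes\WW$-null sets. If $\sigma=0$ it is just a function of time. The set $\cU$ of policies is convex, and it is compact and metrisable in the weak $L^2$ topology. Norm-continuous affine functions on $\cU$ are weakly continuous.

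Given $J\in K_T$ and a policy $a$, put
\begin{equation}\label{e:J}
J^{a,i}_u=J^i-\int_0^u(v_i-q_r)\,dw_r-\int_0^u\!\!\int(f^i_r(z)-v_iz)\,\nu(dz)\,dr .
\end{equation}
We call $a$ \emph{safe at $(T,J)$} if $(J^a_u,f_u)\in C_{T-u}$ for $du\otimes\WW$-a.e.\ $(u,w)$ with $u\le T$. In that case, by continuity, a.s.\ $J^a_u\in K_{T-u}$ for all $u\le T$.

\begin{lem}\label{l:safe}
For every $J\in K_T$ there is a policy that is safe at $(T,J)$. The set of triples $(T,J,a)$ with $J\in K_T$ and $a$ safe at $(T,J)$ is closed.
\end{lem}

\begin{proof}
By lower semicontinuity, it suffices to check \eqref{e:C} for rational $\lambda$, with the supremum in $\gamma$ taken over rational $z$. Hence $a$ is safe if and only if
\[
\E_\WW\int_0^T\kappa_u\Big[\sum_i\lambda_i\big(J^{a,i}_u-m(\lambda)z_i+f^i_u(z_i)\big)-V_{T-u}(\lambda)\Big]du\ge0
\]
for all $\lambda\in\cS$, $z\in\R^d$ and bounded predictable $\kappa\ge0$. The left side is affine in $a$ and continuous in $(T,J,a)$, which proves closedness. By (M), it remains to show the following. Given $\lambda^1,\dots,\lambda^n\in\cS$ and bounded predictable $\kappa^1,\dots,\kappa^n\ge0$, there is a policy with
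\[
L(a):=\sum_j\E_\WW\int_0^T\kappa^j_u\big[\ip{\lambda^j}{J^a_u-\gamma_u(m(\lambda^j))}-V_{T-u}(\lambda^j)\big]du\ge0 .
\]
We do this by reading the multipliers $\kappa^j$ as a plan.

\emph{Step 1: the public information.} We may assume $\sum_j\E_\WW\int_0^T\kappa^j_u\,du=1$. Let $(w,S,j,\iota)$ have the law
\[
\widehat\PP(dw,\,S\in du,\,j,\,\iota=i)=\WW(dw)\,\kappa^j_u(w)\,\lambda^j_i\,du,\qquad u\le T .
\]
The public sees $w$ until time $S$, and at that time learns $S$ and $j$. Define the continuous process
\[
\Lambda_u=\sum_j\lambda^j\,\E_\WW\Big[\int_u^T\kappa^j_r\,dr\,\Big|\,w_r,\ r\le u\Big],\qquad|\Lambda_u|=\sum_i\Lambda^i_u .
\]
Then $\Lambda^i_u$ is the $\WW$-density of the law of $(w_r)_{r\le u}$ on $[\iota=i,\,S>u]$. So the prior is $\Lambda_0$, and the posterior is $\Lambda_u/|\Lambda_u|$ before $S$ and $\lambda^j$ at $S$. We take $q_u=m(\Lambda_u/|\Lambda_u|)$, and $q_u=0$ where $|\Lambda_u|=0$. Since $|\Lambda_S|>0$ $\widehat\PP$-a.s., we have $q_u=P_{u-}$ for $u\le S$.

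If $\sigma>0$, write $d|\Lambda_u|=\sigma^{-1}\eta_u\,dw_u-\sum_j\kappa^j_u\,du$, where $\eta$ is square integrable. Integration by parts under $\WW$ shows that
\[
\beta_u=\sigma^{-1}w_{u\wedge S}-\int_0^{u\wedge S}\frac{\eta_r}{|\Lambda_r|}\,dr
\]
is a martingale in the public filtration. It is thus a Brownian motion stopped at $S$. The drift is integrable, and $q$ is the conditional mean of $\tv$. Therefore
\begin{equation}\label{e:s1}
\hE\int_0^S(\tv-q_u)\,dw_u=\sigma\hE[\tv\beta_S],\qquad\hE\int_0^S(\tv-q_u)\,du=0 .
\end{equation}

\emph{Step 2: the noise order.} Fix $(u,w,i)$ and let $\ell=\sum_j\kappa^j_u\lambda^j_i\,\delta_{m(\lambda^j)}$. The measures
\[
\Lambda^i_u\nu+(\ell(\R)+1)\delta_0\qquad\text{and}\qquad\ell+(\Lambda^i_u\nu(\R)+1)\delta_{q_u}
\]
have the same mass. Let $\rho(dz,dp)$ be their monotone coupling. It gives mass at least $1$ to $(0,q_u)$. Let $G_1$ be the distribution function of the first measure, let $G_2^{-1}$ be the $[0,1]$-valued quantile function of the second, and put
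\[
f^i_u(z)=\int_0^zG_2^{-1}(G_1(x))\,dx .
\]
Then $p\in\partial f^i_u(z)$ for $\rho$-a.e.\ $(z,p)$. In particular $q_u\in\partial f^i_u(0)$, so $\gamma^i_u(q_u)=0$ and $a=(q,f)$ is a policy. Integrating Fenchel's equality gives
\begin{equation}\label{e:fen}
\Lambda^i_u\int(f^i_u(z)-q_uz)\,\nu(dz)+\int\gamma^i_u\,d\ell=\int z(p-q_u)\,d\rho .
\end{equation}
Given $(w,S,j,\iota)$, draw $z$ from the conditional law, given $p=P_S$, of the coupling $\rho$ attached to $(S,w,\iota)$. The measure $\rho(dz|p)\ell(dp)$ is at most $\rho$, and equals $\rho$ off $\{p=q_u\}$. The first fact gives \eqref{e:cap} for the single pair $(S,z)$, with the time integral restricted to $[0,S]$. The second, together with \eqref{e:fen}, gives
\begin{equation}\label{e:s2}
\hE\Big[\int_0^S\!\!\int(f^\iota_u(x)-q_ux)\,\nu(dx)\,du+\gamma^\iota_S(P_S)\Big]=\hE[z\,\Delta P_S].
\end{equation}

\emph{Step 3: conclusion.} By \eqref{e:J}, \eqref{e:s1} and \eqref{e:s2},
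\begin{align*}
L(a)&=\hE\big[J^{a,\iota}_S-\gamma^\iota_S(P_S)-V_{T-S}(\lambda^j)\big]\\
&=\ip{\Lambda_0}J-\hE\big[\sigma\tv\beta_S+z\,\Delta P_S+V_{T-S}(\lambda^j)\big].
\end{align*}
Fix $N$ and let $S'$ be the first multiple of $T/N$ after $S$. On $(S,S')$ release nothing and continue $\beta$ independently. From $S'$ on, run a $1/N$-optimal plan with horizon $T-S'$ and prior $\lambda^j$, sampled conditionally on its type being $\iota$. Only finitely many such plans are needed. Given the public past, $\iota$ has law $\lambda^j$, so the continuation has its original law. We obtain a plan with horizon $T$ and prior $\Lambda_0$ whose value is at least
\[
\hE\big[\sigma\tv\beta_S+z\,\Delta P_S+V_{T-S'}(\lambda^j)\big]-1/N .
\]
Letting $N\to\infty$ and using \eqref{e:lip}, we get $L(a)\ge\ip{\Lambda_0}J-V_T(\Lambda_0)\ge0$.
\end{proof}

When $\sigma=0$ the price $q$ does not enter \eqref{e:J}, and safety need not determine it. The next lemma will allow us to choose it rationally.

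\begin{lem}\label{l:alt}
Let $\sigma=0$ and $J\in K_T$. Let $E\subset[0,T]$ and $\lambda:E\to\cS$ be Borel. There is a policy, safe at $(T,J)$, with one of the following properties:
\begin{enumerate}
\item[a)] $\int_E\big(\ip{\lambda_u}{J^a_u}-V_{T-u}(\lambda_u)\big)du>0$;
\item[b)] $q_u=m(\lambda_u)$ for a.e.\ $u\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that no safe policy satisfies a), and fix $\varepsilon>0$. Start with $u_0=0$ and $J_{(0)}=J$. Given $u_k$ and $J_{(k)}\in K_{T-u_k}$, use from time $u_k$ on a policy that is safe at $(T-u_k,J_{(k)})$. Let $\bar J$ be its account process started from $J_{(k)}$. Each restart below only lowers the accounts. So the concatenated policy $a$ has $J^a\ge\bar J$, and it is safe at $(T,J)$.

Since a) fails for $a$, we have $\ip{\lambda_u}{\bar J_u}=V_{T-u}(\lambda_u)$ for a.e.\ $u\in E\cap(u_k,T]$. As $\gamma\ge0$, Lemma \ref{l:jump} ii) with $y=0$ gives
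\[
\bar J_u-\gamma_u(m(\lambda_u))\in K_{T-u}
\]
for a.e.\ such $u$. Let $E_k$ be the set of these $u$ at which $\max_i\gamma^i_u(m(\lambda_u))>\varepsilon$. If $E_k$ is null, stop. Otherwise choose $u_{k+1}\in E_k$ such that $E_k\cap[u_k,u_{k+1}]$ has measure at most $\varepsilon^2$, and let $J_{(k+1)}$ be the displayed vector at $u_{k+1}$.

The sum of the accounts is nonnegative, grows at rate at most $cd$, and falls by more than $\varepsilon$ at each restart. So the procedure stops after $O(1/\varepsilon)$ steps. The resulting safe policy satisfies $f^i_u(z)\ge m(\lambda_u)z-\varepsilon$ for all $i$ and $z$, and for all $u\in E$ outside a set of measure $O(\varepsilon)$. A weak limit point as $\varepsilon\to0$ is safe and satisfies $f^i_u(z)\ge m(\lambda_u)z$ a.e.\ on $E$. We may then replace $q_u$ by $m(\lambda_u)$ on $E$, which gives b).
\end{proof}

We now cut a path at its jumps. Let $\tau_{0,0}=0$. Let $\tau_{k,n+1}$ be the infimum of the jump times after $\tau_{k,n}$, or $1$ if there are none, and let $\tau_{k+1,0}=\lim_n\tau_{k,n}$. Order the pairs $\alpha=(k,n)$ lexicographically and write $\alpha+1=(k,n+1)$. The intervals $(\tau_\alpha,\tau_{\alpha+1}]$ are the \emph{stages}. Under an admissible strategy, a.s.\ every $t\in(0,1]$ either lies in exactly one stage of $Y$ or is one of finitely many accumulation times $\tau_{k,0}$.

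Let $H_\alpha$ be the pair formed by $\tau_\alpha$ and the path stopped at $\tau_\alpha$. Let $w^\alpha_u=Y^c_{\tau_\alpha+u}-Y^c_{\tau_\alpha}$, where $Y^c$ is continued after time $1$ by an independent copy of $\sigma B$. Under any admissible strategy,
\begin{equation}\label{e:ac}
\mathrm{Law}(H_\alpha,w^\alpha)\ll\mathrm{Law}(H_\alpha)\otimes\WW .
\end{equation}
This follows from Girsanov's theorem after stopping $\theta$ when $\int\theta^2dt$ reaches $N$, and letting $N\to\infty$.

\begin{lem}\label{l:version}
For each admissible strategy there is a non-anticipative Borel function $\hat\pi$ such that $\hat\pi(\cdot,Y)$ is indistinguishable from the $\F^Y$-posterior $\pi$.
\end{lem}

\begin{proof}
Consider the law of $(H_\alpha,(w^\alpha_r)_{r\le u})$ on $[\iota=i,\ \tau_\alpha+u<\tau_{\alpha+1}]$. Let $\Lambda^{\alpha,i}_u$ be its density with respect to the product measure in \eqref{e:ac}. Under that measure $\Lambda^{\alpha,i}$ is a supermartingale with right-continuous mean, so it has a c\`adl\`ag version. All martingales of the underlying filtration are continuous, so this version is predictable. It is therefore indistinguishable from a Borel function of $(u,H_\alpha,(w^\alpha_r)_{r\le u})$.

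On $[\tau_\alpha+u<\tau_{\alpha+1}]$, Bayes' formula shows that $|\Lambda^\alpha_u|>0$ and that $\Lambda^\alpha_u/|\Lambda^\alpha_u|$ is the law of $\iota$ given $H_\alpha$ and the path stopped at $\tau_\alpha+u$. This expression is right-continuous in $u$. By backward martingale convergence it equals $\pi_{\tau_\alpha+u}$. The intervals $[\tau_\alpha,\tau_{\alpha+1})$ cover $[0,1)$, and the one containing $t$ can be read from the path stopped at $t$. Finally, $\pi_1$ is a Borel function of $Y$.
\end{proof}

We can now define the pricing rule. Fix $J_0\in K_1$ and an admissible strategy $X^*$, and let $\hat\pi$ and $\Lambda^\alpha$ be those of $X^*$.

For each $\alpha$, each value $H$ of $H_\alpha$ and each $J\in K_{1-\tau_\alpha}$, choose a policy $a_\alpha(H,J)$ that is safe at $(1-\tau_\alpha,J)$. If $\sigma=0$, we require it also to satisfy a) or b) of Lemma \ref{l:alt}, with
\[
E=\{u\le1-\tau_\alpha:|\Lambda^\alpha_u(H)|>0\},\qquad\lambda_u=\Lambda^\alpha_u(H)/|\Lambda^\alpha_u(H)| .
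\]
The allowed triples $(H,J,a)$ form a Borel set. Its sections are nonempty, and they are $\sigma$-compact because a) is open and b) is closed in $a$. A Borel set with $\sigma$-compact sections in a product of Polish spaces has a Borel uniformisation \cite[Theorem 18.18]{Kechris}, so we may take $a_\alpha$ Borel.

We also fix versions of $a_u(w)$ and $J^a_u(w)$ that are jointly Borel and non-anticipative. To do so, take a norm-dense sequence of simple predictable policies, and for each $k$ use the first one within $2^{-k}$ of $a$. Take pointwise limits of these policies and of their elementary integrals, with the value $0$ where there is no limit.

Along a path $\omega$ we define $J$, $q$, $f$ and $Q$ stage by stage.
\begin{enumerate}
\item[R1.] For $t\in(\tau_\alpha,\tau_{\alpha+1}]$, let $(q_t,f_t)$ and $J_{t-}$ be the values at $u=t-\tau_\alpha$ of the policy $a_\alpha(H_\alpha,J_{\tau_\alpha})$ and of its account process \eqref{e:J}, driven by $w_u=\omega_{(\tau_\alpha+u)-}-\omega_{\tau_\alpha}$. At an accumulation time, $J_{t-}$ is the left limit of $J$ and $(q_t,f_t)=0$. Call $t$ \emph{regular} if it lies in a stage and $(J_{t-},f_t)\in C_{1-t}$.
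\item[R2.] If $t$ is regular and $y=\Delta\omega_t\ne0$, apply Lemma \ref{l:jump} to $(J_{t-},f_t)$. The price $Q(t,\omega)$ is the point $p$ of $I(y)$ nearest to $m(\hat\pi(t,\omega))$, and $J_t=J_{t-}(y,p)$.
\item[R3.] If $t$ is not regular and $y=\Delta\omega_t\ne0$, the price is $\I_{[y>0]}$ and $J_t=J_{t-}$.
\item[R4.] If $\Delta\omega_t=0$, then $J_t=J_{t-}$. The price is $m(\hat\pi(t,\omega))$ if $\int_0^t|q_s-m(\hat\pi(s,\omega))|\,ds=0$, and $q_t$ otherwise.
\end{enumerate}
If at some time the construction cannot be continued, the price is $0$ from then on. This defines a pricing rule. The price that R4 would quote at time $t$ depends only on the path before $t$, and it equals $q_t$ for a.e.\ $t$.

\begin{prop}\label{p:verify}
Under any admissible strategy $X$, the construction a.s.\ succeeds, $J_t\in K_{1-t}$ for all $t$, and $Z$ jumps only at regular times. With $Q_t=Q(t,Y)$, there is a process $D\ge0$ such that
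\begin{equation}\label{e:mart}
\int_0^t(\tv-Q_s)\,dX_s+J^\iota_t+\sum_{s\le t}D_s
\end{equation}
is an $\F$-martingale. At regular jump times of $Y$,
\begin{equation}\label{e:D}
D_t=f^\iota_t(\Delta Z_t)+\gamma^\iota_t(Q_t)-Q_t\Delta Z_t .
\end{equation}
In particular $\Pi_i(X,Q)\le J^i_0$ for every $i$.
\end{prop}

\begin{proof}
We argue by induction over $\alpha$. Suppose $J_{\tau_\alpha}\in K_{1-\tau_\alpha}$. By \eqref{e:ac}, during the next stage $J$ follows \eqref{e:J} with $dw=dY^c$, $J_{t-}$ stays in $K_{1-t}$, and a.e.\ time is regular. Rules R2 and R3 keep $J_t$ in $K_{1-t}$. Before an accumulation time, the process $J^i+\int(v_i-q)\,dY^c$ has upward variation at most $c+\sum|\Delta Y|$. It is pathwise bounded below because $J^i\ge0$. So $J$ has a finite left limit at that time, and the limit lies in $K_{1-t}$ by \eqref{e:lip}. This completes the induction.

The times that are not regular, or at which the quote of R4 differs from $q$, form a predictable set of Lebesgue measure zero. So $Z$ a.s.\ does not jump there. Write $z=\Delta Z_t$ and $y=\Delta Y_t$, and define
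\[
D_t=f^\iota_t(z)-\tv z-(\tv-Q_t)(y-z)-\Delta J^\iota_t .
\]
Under R2 this is \eqref{e:D}, which is nonnegative by the definition of $\gamma$. Under R3 we have $z=0$ and $D_t=(\I_{[y>0]}-\tv)y\ge0$. Under R4 we have $D_t=f^\iota_t(z)-q_tz\ge0$. Adding the continuous parts, we find that \eqref{e:mart} equals
\[
J^\iota_0-\sigma\int_0^t(\tv-q_s)\,dB_s+\sum_{s\le t}\big(f^\iota_s(\Delta Z_s)-\tv\Delta Z_s\big)-\int_0^t\!\!\int\big(f^\iota_s(x)-\tv x\big)\,\nu(dx)\,ds .
\]
This is a martingale, because $q$ and $f$ are predictable, $q$ is bounded and $|f^\iota_s(x)-\tv x|\le|x|$. The last claim follows from $J_1\ge0$ and $D\ge0$.
\end{proof}

\section{Existence and convergence of equilibria}\label{s:main}

Let $\partial V_1(\mu)=\{J\in K_1:\ip\mu J=V_1(\mu)\}$. This set is nonempty, because $V_1$ is concave and $\mu$ lies in the relative interior of $\cS$.

\begin{thm}\label{t:exist}
For every noise process of the form \eqref{e:Z} and every finitely supported law of $\tv$, an equilibrium exists. More precisely:
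\begin{enumerate}
\item[i)] Let $X$ be an unbiased admissible strategy with $\E[\tv X_1]=V_1(\mu)$, as given by Proposition \ref{p:attain}, and let $J_0\in\partial V_1(\mu)$. There is a pricing rule $Q$ such that $(Q,X)$ is an equilibrium and $\Pi_i(X,Q)=J_0^i$ for all $i$.
\item[ii)] In every equilibrium the vector $(\Pi_1,\dots,\Pi_d)$ belongs to $\partial V_1(\mu)$. In particular, the insider's expected profit is always
\[
V_1(\mu)=\min_Q\sup_X\Pi(X,Q)=\max_X\E\int_0^1\big(\tv-\E[\tv|\F^Y_t]\big)\,dX_t .
\]
\end{enumerate}
\end{thm}

\begin{proof}
i) Let $Q$ be the rule of Section \ref{s:rule} built from $J_0$ and $X^*=X$. By Lemma \ref{l:unb}, $\Pi(X,Q)=V_1(\mu)=\ip\mu{J_0}$. Proposition \ref{p:verify} then forces
\begin{equation}\label{e:tight}
\Pi_i(X,Q)=J_0^i\ \text{ for all }i,\qquad D\equiv0,\qquad J^\iota_1=0 .
\end{equation}
So $X$ is optimal for every type. It remains to prove that $Q(\cdot,Y)=P$, where $P=m(\pi)$ and $\pi$ is the $\F^Y$-posterior.

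\emph{Step 1: the accounts are tight.} Both $Q$ and $P=m(\hat\pi(\cdot,Y))$ are non-anticipative Borel functions of $Y$. Hence \eqref{e:mart}, \eqref{e:tight}, Lemma \ref{l:unb} i) and \eqref{e:upper} give
\[
\E\ip{\pi_s}{J_s}=\E[J^\iota_s]=\E\int_s^1(\tv-Q_t)\,dX_t=\E\int_s^1(\tv-P_t)\,dX_t\le\E[V_{1-s}(\pi_s)].
\]
Since $J_s\in K_{1-s}$, it follows that
\begin{equation}\label{e:normal}
\ip{\pi_s}{J_s}=V_{1-s}(\pi_s)
\end{equation}
a.s.\ for each $s$. The support of $\pi$ is constant immediately to the right of any time, so both sides are right-continuous by Lemma \ref{l:V}. Thus a.s.\ \eqref{e:normal} holds for all $s$.

\emph{Step 2: the price at jumps of $Y$.} Let $\tau=\tau_\alpha$, work on $[\Delta Y_\tau\ne0]$, and put $y=\Delta Y_\tau$ and $z=\Delta Z_\tau$. By Lemmas \ref{l:unb} i) and \ref{l:version},
\[
\E[z\,|\,H_\alpha]=y,\qquad\PP(\iota=i\,|\,H_\alpha)=\pi^i_\tau .
\]
The event that $\tau$ is not regular is determined by $H_\alpha$, and $z=0$ on it. Since $y\ne0$, this event is null. By \eqref{e:D} and $D_\tau=0$, for every $p$,
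\[
\gamma^\iota_\tau(p)\ge pz-f^\iota_\tau(z)=\gamma^\iota_\tau(Q_\tau)+(p-Q_\tau)z .
\]
Integrating against the conditional law of $(\iota,z)$ given $H_\alpha$ yields
\[
\ip{\pi_\tau}{J_{\tau-}(y,p)}\le\ip{\pi_\tau}{J_{\tau-}(y,Q_\tau)}=V_{1-\tau}(\pi_\tau)\quad\text{for all }p,
\]
where the equality is \eqref{e:normal}. By Lemma \ref{l:jump} ii), $P_\tau\in I(y)$. Rule R2 therefore selects $Q_\tau=P_\tau$.

\emph{Step 3: the price at other times.} In view of R4, it suffices to show that $q_t=P_t$ for $dt\otimes\PP$-a.e.\ $(t,\omega)$.

Suppose $\sigma=0$. Then $|\Lambda^\alpha_u|=\PP(\tau_\alpha+u<\tau_{\alpha+1}\,|\,H_\alpha)$. If $a$ is the policy used in stage $\alpha$, then \eqref{e:normal} gives
\[
\E\int_E|\Lambda^\alpha_u|\big(\ip{\lambda_u}{J^a_u}-V_{1-\tau_\alpha-u}(\lambda_u)\big)du=\E\int_{\tau_\alpha}^{\tau_{\alpha+1}}\big(\ip{\pi_t}{J_t}-V_{1-t}(\pi_t)\big)dt=0 .
\]
The integrand on the left is nonnegative, so alternative a) of Lemma \ref{l:alt} has probability zero. Hence b) holds, which is the claim.

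Suppose $\sigma>0$. By Lebesgue's differentiation theorem, a.e.\ $s<1$ satisfies
\[
\delta^{-1}\E\int_s^{s+\delta}(q_t-q_s)^2dt\to0\quad\text{as }\delta\downarrow0.
\]
Fix such an $s$. With probability tending to one, $Y$ has no jump in $(s,s+\delta]$. On that event, \eqref{e:normal}, \eqref{e:J} and \eqref{e:lip} give
\[
0\le\ip{\pi_s}{J_{s+\delta}}-V_{1-s-\delta}(\pi_s)\le\int_s^{s+\delta}(q_t-P_s)\,dY^c_t+\big(2c+\sigma(1-s)^{-1/2}\big)\delta .
\]
By the Cauchy--Schwarz inequality, $\int_s^{s+\delta}|\theta_t|\,dt=o(\sqrt\delta)$ a.s. Dividing by $\sqrt\delta$, we see that the negative part of
\[
(q_s-P_s)\,\frac{B_{s+\delta}-B_s}{\sqrt\delta}
\]
tends to zero in probability. The second factor is standard normal and independent of the first. Hence $q_s=P_s$ a.s.

ii) Let $(Q,X)$ be an equilibrium and $J^i=\Pi_i(X,Q)$. Rationality and Proposition \ref{p:upper} give $\ip\mu J\le V_1(\mu)$. For $\lambda$ in the relative interior of $\cS$, take the strategy $X^\lambda$ of Proposition \ref{p:attain} for the prior $\lambda$. Changing the measure by the $\F_0$-measurable density $\mu_\iota/\lambda_\iota$ makes it admissible for the prior $\mu$, and leaves each $\Pi_i$ unchanged. Thus
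\[
\ip\lambda J\ge\sum_i\lambda_i\Pi_i(X^\lambda,Q)=V_1(\lambda).
\]
By lower semicontinuity the inequality extends to all of $\cS$, so $J\in\partial V_1(\mu)$. Finally, $X^\mu$ earns $V_1(\mu)$ against every pricing rule. Together with Propositions \ref{p:verify} and \ref{p:upper}, this gives the two formulae for $V_1(\mu)$.
\end{proof}

\begin{rem}
A concave function is differentiable almost everywhere. So for Lebesgue-a.e.\ prior, the equilibrium profit of each type is unique.
\end{rem}

We finish with the diffusion limit. Let $\mu$ now be any probability measure on $[0,1]$ that is not a point mass. Let $\varphi$ be a nondecreasing function such that $\varphi(B_1)$ has law $\mu$, and put
\[
p^0(y,t)=\E[\varphi(y+B_{1-t})].
\]
In the Kyle--Back equilibrium \cite{Back}, the total demand is a Brownian motion $B$ in its own filtration, $\tv=\varphi(B_1)$, and the price is $p^0(B_t,t)$. The insider's expected profit is $\E[\varphi(B_1)B_1]$.

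\begin{thm}\label{t:conv}
Consider markets with noise $Z^n$ of the form \eqref{e:Z} and finitely valued $\tv^n$. Suppose that the law of $\tv^n$ converges weakly to $\mu$. Suppose also that the variables $Z^n_1-b_n$, where $b_n=\E[Z_1^n]$, are uniformly integrable and converge in law to $B_1$. Let $(Q^n,X^n)$ be any equilibrium of the $n$-th market, with price process $P^n$. Then:
\begin{enumerate}
\item[i)] $\Pi(X^n,Q^n)\to\E[\varphi(B_1)B_1]$;
\item[ii)] $(\tv^n,P^n)$ converges in law in $\R\times\DD$ to $(\varphi(B_1),(p^0(B_t,t))_{t\le1})$;
\item[iii)] if the $X^n$ are unbiased, as in Theorem \ref{t:exist} i), then $(Y^n_t-b_nt)_{t\le1}$ converges to $B$, jointly with ii).
\end{enumerate}
\end{thm}

The hypotheses hold for the noise of \cite{BB,CX,LX}, in which buy and sell orders of size $\delta\to0$ each arrive at rate $(2\delta^2)^{-1}$.

\begin{proof}
Let $V^n$ be the equilibrium profit in the $n$-th market. By Theorem \ref{t:exist} it is the supremum of the values of plans.

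\emph{Step 1: a lower bound.} By the convergence criterion for infinitely divisible laws, $\sigma_n^2+\int_{|z|\le\varepsilon}z^2\nu_n(dz)\to1$ for each $\varepsilon>0$. This remains true along some sequence $\varepsilon_n\downarrow0$. Let $L^n$ be a centred L\'evy process with Brownian part $\sigma_n\beta$ and L\'evy measure
\[
e^{-\sqrt{\varepsilon_n}}\,\I_{[|z|\le\varepsilon_n]}\,\nu_n(dz).
\]
Let $\xi_n$ be independent of $L^n$, with density proportional to $e^{-|x|/\sqrt{\varepsilon_n}}$. Realise $\tv^n$ as a nondecreasing function of $L^n_1+\xi_n$, and let $\G$ be the filtration of $L^n$. The posterior has the form $\pi^i_t=g_i(t,L^n_t)$, and the choice of $\xi_n$ gives
\[
g_i(t,x+z)\le e^{\sqrt{\varepsilon_n}}g_i(t,x)\quad\text{for }|z|\le\varepsilon_n .
\]
Let $(S_k,z_k)$ be the times and sizes of the jumps of $L^n$, and let $\cH_k=\G_{S_k}$. The left side of \eqref{e:cap} equals $\E\sum_kg_i(S_k,L^n_{S_k})h(S_k,z_k)$. Compensation and the last inequality show that \eqref{e:cap} holds. So we have a plan, with value
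\[
\sigma_n\E[\tv^n\beta_1]+\E\sum_t\Delta P_t\Delta L^n_t=\E[\tv^nL^n_1].
\]
The variables $L^n_1$ are bounded in $L^2$ and converge in law to $B_1$, and $\xi_n\to0$ in probability. Hence $(\tv^n,L^n_1)$ converges in law to $(\varphi(B_1),B_1)$, and
\begin{equation}\label{e:liminf}
\liminf_nV^n\ge\E[\varphi(B_1)B_1].
\end{equation}

\emph{Step 2: limit points.} We return to the given equilibria. If $X^n$ is unbiased, let $\bar Y^n_t=Y^n_t-b_nt$ and $\G^n=\F^{Y^n}$. Otherwise apply Proposition \ref{p:bridge} to the plan of Proposition \ref{p:upper}, and let $\bar Y^n$ be the centred bridge and $\G^n$ its public filtration. In both cases
\[
P^n_t=\E[\tv^n|\G^n_t],\qquad\E[\tv^n\bar Y^n_1]=V^n,
\]
and Lemma \ref{l:unb} iii) applies. It shows in particular that the $\bar Y^n_t$ are uniformly integrable.

Let $\mathbb T\subset[0,1]$ be countable and dense, and contain $0$ and $1$. Take any subsequence along which $(\tv^n,(P^n_t,\bar Y^n_t)_{t\in\mathbb T})$ converges in law, to $(\tv,P,Y)$ say. Let $\G_t=\sigma(P_s,Y_s:s\le t)$, with all times in $\mathbb T$. Then $\tv$ has law $\mu$, $P_t=\E[\tv|\G_t]$, and $V^n\to\E[\tv Y_1]$ along the subsequence. Moreover
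\begin{equation}\label{e:cx}
\E[g(Y_t-Y_s)\,|\,\G_s]\le\E[g(B_{t-s})]
\end{equation}
for convex Lipschitz $g$, and hence for all convex $g$ by monotone convergence. In particular $Y$ is a martingale.

\emph{Step 3: identification.} Let $\Psi(y)=\int_0^y\varphi(x)\,dx$, let $\Psi^*$ be its convex conjugate, and let $\psi_t(y)=\E[\Psi(y+B_{1-t})]$. Since $\varphi$ is not constant, $\psi_t''>0$ everywhere for $t<1$. By Fenchel's inequality and \eqref{e:cx},
\begin{align*}
\E[\tv Y_1]&\le\E[\Psi^*(\tv)]+\E[\Psi(Y_1)]\le\E[\Psi^*(\tv)]+\E[\psi_t(Y_t)]\\
&\le\E[\Psi^*(\tv)]+\E[\psi_t(B_t)]=\E[\varphi(B_1)B_1].
\end{align*}
By \eqref{e:liminf} all of these are equalities. This proves i).

For $t<1$, equality in the third inequality reads
\[
\int\psi_t''(x)\big(\E(B_t-x)^+-\E(Y_t-x)^+\big)\,dx=0 .
\]
The integrand is nonnegative, so $Y_t$ has the law of $B_t$. It follows that $\E[Y_t^2]=t$ for all $t\in\mathbb T$, including $t=1$. Thus \eqref{e:cx} is an equality for $g(x)=x^2$. The same argument then shows that $Y_t-Y_s$ has the law of $B_{t-s}$ given $\G_s$. So $Y$ is a $\G$-Brownian motion on $\mathbb T$. Equality in Fenchel's inequality gives $\tv\in\partial\Psi(Y_1)$, that is, $\tv=\varphi(Y_1)$ a.s. Therefore $P_t=p^0(Y_t,t)$.

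Since $\mathbb T$ and the subsequence were arbitrary, the finite-dimensional distributions of $(\tv^n,P^n,\bar Y^n)$ converge to the stated limit. We now use a theorem of Aldous \cite[Proposition 1.2]{Aldous}: martingales that are uniformly integrable at each time, and whose finite-dimensional distributions converge to those of a continuous martingale, converge in law in $\DD$. It applies to $P^n$ and to $\bar Y^n$. Both limits are continuous, so the convergence is joint. This proves ii) and iii).
\end{proof}

\end{document}
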